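\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}

\title{Complete addition laws without theta groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K15, 11G10}

\begin{document}

\begin{abstract}
Arene, Kohel and Ritzenthaler proved that an abelian variety over a field $k$
with infinite absolute Galois group has a projective model on which one
addition law is defined at all pairs of $k$-rational points. We show that the
existence of such a law follows from a single polynomial identity, which uses
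no theory of abelian varieties and applies whenever $k$ is not algebraically
closed. We then prove the precise form of their theorem, with a biquadratic
law and the same ambient dimension, replacing the projective normality theorem
of Koizumi and Sekiguchi by one Koszul complex. We also shorten their proof
that at least $g+1$ laws are needed over $\bar k$ in dimension $g$.
\end{abstract}

\maketitle

\section{Introduction}

An addition law on an abelian variety $A\subset\PP^r$ over a field $k$ is a
tuple of bihomogeneous polynomials which returns coordinates of $x+y$ wherever
it does not vanish. Lange and Ruppert~\cite{LR} studied complete sets of such
laws, those with no common zero on $A\times A$, and Bosma and
Lenstra~\cite{BoLe} showed that on a Weierstrass cubic the smallest complete
set has two elements. Fewer may suffice for rational points. Bernstein and
Lange~\cite{BeLa} noticed that on suitable Edwards curves a single law is
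$k$-complete, meaning that it has no $k$-rational zero, and
Kohel~\cite[Corollary~12]{Ko} characterized the biquadratic laws with this
property on an elliptic curve.

Arene, Kohel and Ritzenthaler~\cite{AKR} treated arbitrary dimension $g$. They
showed that a complete set has at least $g+1$ elements, but that a single
$k$-complete law exists in some embedding if $k$ has infinite absolute Galois
group. The precise statement \cite[Theorem~3.1]{AKR} is that if $A$ is
embedded in $\PP^{r_0}$ and $k$ has a separable extension of degree $d>r_0$,
then $A$ has a $k$-complete biquadratic law in $\PP^r$, where
\begin{equation}\label{eq:r}
r=(2d)^g(r_0+1)-1.
\end{equation}
Embeddings in \cite{AKR} are by convention given by complete linear systems,
and the computation of~\eqref{eq:r} there depends on this. Explicit
constructions in genus two are given in \cite{AC,FK}, but we know of no other
proof of the general theorem.

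The proof in \cite{AKR} constructs a symmetric divisor without rational points
and applies the Lange--Ruppert correspondence between sections and addition
laws. Its deep step is the passage from sections to polynomials. For this it
quotes the projective normality of $\cN^a$ for $\cN$ ample and $a\ge3$, a
theorem of Koizumi~\cite{Koi} in characteristic zero and of
Sekiguchi~\cite{Se} in general. That theorem rests on the representation
theory of theta groups or, in later treatments such as~\cite{PP}, on the
Fourier--Mukai transform.

In this note we remove that theorem from the proof, by two observations. The
first is that several laws can be merged into one by substituting them into a
form with no rational zero. For example, if $(p_i)$ and $(q_i)$ are the two
laws of Bosma and Lenstra and $a\in k$ is not a square, then
\[
(\,p_ip_j-a\,q_iq_j\,)_{0\le i\le j\le2}
\]
is a $k$-complete law on the Veronese image of the cubic in $\PP^5$. The same
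device proves the existence statement for every $A$, with no line bundles and
no cohomology. It is analogous to the use of sums of squares to patch regular
functions in real algebraic geometry \cite[Chapter~3]{BCR}.

The second observation gives the precise statement. The inequality $d>r_0$,
imposed in \cite{AKR} to avoid rational points, also makes every term of a
Koszul complex a sum of ample line bundles. This alone turns the sections into
polynomials. In this part the embedding and the divisor are those
of~\cite{AKR}, the shape of the law is that of~\cite{LR}, and the Koszul
argument is a classical one, for which see Mumford~\cite{MuQ}. From the theory
of abelian varieties we need only the theorem of the cube and the
Riemann--Roch and vanishing theorems, on which the original proof also
depends.

In Section~2 we fix definitions and prove the bound $g+1$. In Section~3 we
prove the existence of a $k$-complete law over every field which is not
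algebraically closed. In Section~4, which needs only Lemma~\ref{lem:forms}
from the results before it, we prove \cite[Theorem~3.1]{AKR} in full. We do
not revisit the refinements in genus one and two of \cite[Section~4]{AKR}.

\section{Complete sets of addition laws}

Let $A$ be an abelian variety of dimension $g\ge1$ over a field $k$, with
neutral element $O$. We write $\mu,\delta,\pi_1,\pi_2:A\times A\to A$ for the
sum, the difference and the two projections. Fix any embedding
$A\subset\PP^r$ over $k$.

\begin{definition}
An \emph{addition law} of bidegree $(m,n)$ is a tuple
$\frakp=(p_0,\dots,p_r)$ of bihomogeneous polynomials of that bidegree in
$k[X_0,\dots,X_r,Y_0,\dots,Y_r]$, not all zero on $A\times A$, such that for
all $x,y\in A(\bar k)$ the vector $\frakp(x,y)$ is a scalar multiple of a
coordinate vector of $x+y$. It is \emph{defined} at $(x,y)$ if
$\frakp(x,y)\ne0$, and \emph{biquadratic} if $(m,n)=(2,2)$. A set of laws is
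\emph{complete} (respectively \emph{$k$-complete}) if at each pair of points
of $A(\bar k)$ (respectively $A(k)$) one of its members is defined.
\end{definition}

Proportionality is a closed condition, so it is equivalent to require it only
on a nonempty open set, as is done in \cite{AKR,LR}.

The next proof restricts the laws to the antidiagonal, following
\cite[Theorem~2.6]{AKR}. There the embedding is assumed symmetric, and
inversion is first shown to be linear. Neither step is needed.

\begin{theorem}\label{thm:lower}
In any embedding, a complete set of addition laws, of arbitrary bidegrees, has
at least $g+1$ elements.
\end{theorem}

\begin{proof}
Choose $l$ with $X_l(O)\ne0$, and let $\frakp$ be a law of bidegree $(m,n)$.
Since $x+(-x)=O$, the vector $\frakp(x,-x)$ vanishes exactly when $p_l(x,-x)$
does. The latter is a section of $\cO_A(m)\otimes[-1]^*\cO_A(n)$. As $\mu$ is
not constant we have $(m,n)\ne(0,0)$, so this bundle is ample. On a projective
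variety of dimension $e\ge1$, a section of an ample bundle vanishes on a
nonempty closed set of dimension at least $e-1$. Hence any $g$ laws vanish at
a common point $(x,-x)$ with $x\in A(\bar k)$.
\end{proof}

\section{Existence of $k$-complete addition laws}

A homogeneous polynomial $F\in k[T_1,\dots,T_t]$ is \emph{anisotropic} if its
only zero in $k^t$ is the origin. The following constructions are classical;
compare the normic forms of Lang~\cite{La}.

\begin{lemma}\label{lem:forms}
If $k$ has an extension of degree $d\ge t$, there is an anisotropic form of
degree $d$ in $t$ variables. If $k$ is not algebraically closed, then for
every $t$ there is an anisotropic form in $t$ variables of degree at least
$t$.
\end{lemma}

\begin{proof}
If $[K:k]=d$ and $e_1,\dots,e_t\in K$ are linearly independent over $k$, take
$N_{K/k}(T_1e_1+\dots+T_te_t)$, the determinant of multiplication by
$\sum T_ie_i$. In particular, if $k\ne\bar k$ there is an anisotropic form $F$
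of some degree $e\ge2$ in $e$ variables. Then $F(F,\dots,F)$, formed with
disjoint sets of variables, is anisotropic of degree $e^2$ in $e^2$ variables.
Iterate, and set the surplus variables equal to zero.
\end{proof}

For $J=(j_1,\dots,j_d)$ with $0\le j_1\le\dots\le j_d\le r$, put
$X_J=X_{j_1}\cdots X_{j_d}$. These monomials are the coordinates of the
Veronese embedding $v_d$ of $\PP^r$.

\begin{proposition}\label{prop:merge}
Let $\frakp^{(1)},\dots,\frakp^{(t)}$ be a $k$-complete set of addition laws
of bidegree $(m,n)$ on $A\subset\PP^r$, and let
$F=\sum c_{i_1\dots i_d}T_{i_1}\cdots T_{i_d}$ be an anisotropic form of
degree $d$ in $t$ variables. Then the polynomials
\[
P_J=\sum c_{i_1\dots i_d}\;p^{(i_1)}_{j_1}\cdots p^{(i_d)}_{j_d}
\]
form a $k$-complete addition law of bidegree $(m,n)$ on $v_d(A)$.
\end{proposition}

\begin{proof}
Each $P_J$ has bidegree $(dm,dn)$, so it can be written with bidegree $(m,n)$
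in the Veronese coordinates. Choose coordinate vectors for $x,y\in A(\bar k)$,
and a coordinate vector $z$ for $x+y$. Then $\frakp^{(i)}(x,y)=w_iz$ for some
scalars $w_i$, and therefore
\[
P_J(x,y)=F(w_1,\dots,w_t)\,z_J\qquad\text{for all }J.
\]
If $x,y\in A(k)$, choose the three vectors over $k$. The $w_i$ then lie in $k$
and are not all zero, so $F(w_1,\dots,w_t)\ne0$.
\end{proof}

\begin{theorem}\label{thm:exist}
If $k$ is not algebraically closed, then for every embedding $A\subset\PP^r$
some Veronese image $v_d(A)$ has a $k$-complete addition law.
\end{theorem}

\begin{proof}
Since $\mu$ is a morphism, near each point of $A\times A$ it is given in an
affine chart by quotients of bihomogeneous polynomials over $k$ with
nonvanishing denominators. Clearing denominators gives a law defined near that
point. By quasi-compactness, finitely many of these laws form a complete set.
Choose $(m,n)$ bounding their bidegrees, and replace each law $\frakp$ of
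bidegree $(m',n')$ by those tuples $X_a^{m-m'}Y_b^{n-n'}\frakp$,
$0\le a,b\le r$, which are nonzero on $A\times A$. This is a finite complete
set of bidegree $(m,n)$. Now apply Lemma~\ref{lem:forms} and
Proposition~\ref{prop:merge}.
\end{proof}

\begin{remark}
The group axioms were not used. Besides the fields with infinite absolute
Galois group, the theorem covers real closed fields and imperfect separably
closed fields. By Theorem~\ref{thm:lower} its conclusion fails for every $A$
when $k=\bar k$.
\end{remark}

\section{The biquadratic case}

We now control the bidegree and the ambient dimension. Write $H^0(\cN)$ for
$H^0(A,\cN)$, and $U\cdot W$ for the span of the products of two spaces of
sections. We use the following textbook facts about a line bundle $\cN$
on~$A$; see \cite[\S\S6, 8, 16]{MuAV}, and also \cite{Mi} for arbitrary base
fields.

\begin{itemize}
\item[(a)] \emph{Theorem of the cube.} For morphisms $f_1,f_2,f_3$ from a
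variety to $A$,
\[
\bigotimes_{i<j}(f_i+f_j)^*\cN\;\cong\;
(f_1+f_2+f_3)^*\cN\otimes\bigotimes_i f_i^*\cN .
\]
A standard consequence is that $[-1]^*\cN$ is algebraically equivalent
to~$\cN$.
\item[(b)] \emph{Riemann--Roch and vanishing.} If $\cN$ is ample, then
$H^i(A,\cN)=0$ for $i>0$ and $h^0(\cN)=c_1(\cN)^g/g!$.
\end{itemize}

The next lemma is an easy case of Mumford's generalization of Castelnuovo's
lemma~\cite{MuQ}. We include the whole proof.

\begin{lemma}\label{lem:koszul}
Let $\cN$ be an ample line bundle generated by $n+1$ sections, and let $\cB$
be a line bundle with $\cB\otimes\cN^{-n}$ ample. Then
$H^0(\cB\otimes\cN)=H^0(\cB)\cdot H^0(\cN)$.
\end{lemma}

\begin{proof}
Put $V=k^{n+1}$. The Koszul complex of the given sections, twisted by
$\cB\otimes\cN$, is
\[
0\to\Lambda^{n+1}V\otimes\cB\otimes\cN^{-n}\to\cdots\to
\Lambda^2V\otimes\cB\otimes\cN^{-1}\to V\otimes\cB\to\cB\otimes\cN\to0.
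\]
It is exact, because the sections have no common zero. Each term is a direct
sum of ample line bundles, so by~(b) it has no higher cohomology. The complex
therefore stays exact on global sections, and
$V\otimes H^0(\cB)\to H^0(\cB\otimes\cN)$ is surjective.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\iota_0:A\hookrightarrow\PP^{r_0}$ be an embedding and
$\cL_0=\iota_0^*\cO(1)$. Let $d>r_0$, and suppose that $k$ has an extension of
degree $d$, or merely an anisotropic form of degree $d$ in $r_0+1$ variables.
Then $A$ has an embedding in $\PP^r$ with a $k$-complete biquadratic addition
law, where
\[
r=(2d)^g\,h^0(\cL_0)-1.
\]
In particular $r=(2d)^g(r_0+1)-1$ if $\iota_0$ is given by a complete linear
system.
\end{theorem}

\begin{proof}
Put $\cL_1=[-1]^*\cL_0$ and $\cL=\cL_0^d\otimes\cL_1^d$. This bundle is very
ample and symmetric, and it is algebraically equivalent to $\cL_0^{2d}$. Thus
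$h^0(\cL)=r+1$ by~(b). Embed $A$ in $\PP^r$ by a basis $s_0,\dots,s_r$ of
$H^0(\cL)$.

Each of $\cL_0$ and $\cL_1$ is generated by $r_0+1$ sections. Since $d>r_0$,
Lemma~\ref{lem:koszul} applies to either of them with
$\cB=\cL_0^a\otimes\cL_1^b$, for any $a,b\ge d$. Applying it $d$ times to each
gives
\begin{equation}\label{eq:quadrics}
H^0(\cL^2)=H^0(\cL)\cdot H^0(\cL_0)^d\cdot H^0(\cL_1)^d
\subseteq H^0(\cL)\cdot H^0(\cL).
\end{equation}
Since $\cL$ is symmetric, (a) with $(f_1,f_2,f_3)=(\pi_1,\pi_2,-\pi_2)$ reads
\[
\delta^*\cL\otimes\mu^*\cL\cong\pi_1^*\cL^2\otimes\pi_2^*\cL^2 .
\]
By the K\"unneth formula, the space of sections of this bundle is
$H^0(\cL^2)\otimes H^0(\cL^2)$. By~\eqref{eq:quadrics}, every section is
therefore a biquadratic polynomial over $k$ in the coordinates $s_i(x)$ and
$s_i(y)$.

Let $F$ be an anisotropic form of degree $d$ in $r_0+1$ variables, given by
hypothesis or by Lemma~\ref{lem:forms}. The section
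$u=\iota_0^*F\in H^0(\cL_0^d)$ has no zero in $A(k)$, and so neither has
$w=u\otimes[-1]^*u\in H^0(\cL)$. By the previous paragraph there are
biquadratic polynomials $p_j$ representing $\delta^*w\otimes\mu^*s_j$, that
is,
\[
p_j(x,y)=w(x-y)\,s_j(x+y),\qquad 0\le j\le r.
\]
They form an addition law which is defined wherever $w(x-y)\ne0$, and hence at
all $x,y\in A(k)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{AKR}. The extension need
not be separable, and $\iota_0$ need not be symmetric or projectively normal.
By Lemma~\ref{lem:forms}, a suitable $d$ exists whenever $k$ is not
algebraically closed.
\end{remark}

\end{document}
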